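\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}

\begin{document}

\title[Moment estimates for invariant measures by restarting]
{A short proof of moment estimates for invariant measures of semilinear
diffusions in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Es-Sarhir and Stannat on moments
of invariant measures of semilinear diffusions in a Hilbert space. The
stochastic convolution is restarted from zero whenever it reaches a small
threshold, and each restart adds at most a constant to the bound on the
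solution. Under the same hypotheses, the argument yields exponential moments and
the endpoint of the regularity estimate. The stochastic Burgers equation serves
as an illustration.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note is concerned with the integrability of invariant measures for the
equation
\begin{equation}\label{sde}
dX(t)=\big(AX(t)+B(X(t))\big)\,dt+\sqrt Q\,dW_t,\qquad t\ge0,
\end{equation}
in a separable real Hilbert space $H$, where $A$ is a negative self-adjoint
operator, $B$ is a nonlinear drift and $W$ is a cylindrical Wiener process. The
covariance $Q$ may have infinite trace, so It\^o's formula for $\|X(t)\|^2$ is
not available.

\medskip\noindent
Es-Sarhir and Stannat \cite[Theorem 3.3]{ES} proved that, under the hypotheses
${\bf (H_0)}$--${\bf (H_5)}$ recalled below with $0\le\gamma_1\le\gamma_2$, the
law $\mu$ of any stationary mild solution satisfies
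\begin{equation}\label{goal}
\int\|x\|^{2p}\,\mu(dx)<\infty,\qquad
\int\|x\|_\sigma^2\|x\|^{2p}\,\mu(dx)<\infty
\qquad(p\ge0,\ \sigma<\gamma_1).
\end{equation}
Their Lyapunov condition gives dissipation for $X-w$ as long as $w$, the process
subtracted to remove the noise, is small. Following Flandoli and Gatarek
\cite{FG} and Da Prato and Debussche \cite{DD}, they take for $w$ the stochastic
convolution of $A-\lambda$ with a large random $\lambda$. This calls for a
pathwise rate of decay in $\lambda$, and it puts an unbounded random force into
the energy inequality. The moments are then obtained by truncation, induction on
$p$ and interpolation. For the Burgers equation with white or rougher noise,
Gaussian tail bounds were recently derived from the Bou\'e--Dupuis formula by De
Vecchi, Jan\'ak and Priola \cite{DJP}, who also use the random damping, and by
Bai, Feng and Zhao \cite{BFZ}.

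\medskip\noindent
We keep $w$ small by resetting it to zero. Between two resets the energy
inequality has deterministic constants, and therefore
\[
\|X(1)\|\le e^{-c}\|X(0)\|+CN,
\]
where $N$ is the number of intervals needed to reach time $1$. As a renewal
count, $N$ has all exponential moments. Since $X(1)$ and $X(0)$ have the same
law, one comparison of tails transfers these moments to $\mu$. The only
regularity required of the stochastic convolution is continuity of its paths. No
damping parameter, maximal estimate, truncation, induction on $p$ or
interpolation is needed. The probabilistic tools are Kolmogorov's continuity
criterion and the strong Markov property of the Wiener process. The outcome,
Theorem \ref{main}, contains \eqref{goal}, with exponential weights and with
$\sigma=\gamma_1$ allowed. We do not revisit the application to Kolmogorov
operators given in \cite{ES}.

\medskip\noindent
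Both devices have been used for other purposes. Counting the intervals on which
a driving signal stays small is the method of Cass, Litterer and Lyons
\cite{CLL}. Kunick and Tsatsoulis \cite{KT} combine it with restarts and the
strong Markov property to obtain gradient bounds for the $\varphi^4_2$ model. For
singular Navier--Stokes equations, Hairer and Zhao \cite{HZ} obtain tail bounds
for the invariant measure from stopping times and a splitting of the solution
into a small rough part and a large $L^2$ part. The comparison of tails is
familiar from random difference equations; see Goldie \cite{G}. Our contribution
is the observation that these two devices suffice for the abstract theorem. No
result of the papers just mentioned is used in the proof.

\bigskip\noindent
We work in the setting of \cite{ES}.
\begin{enumerate}
\item[${\bf (H_0)}$] $A$ is self-adjoint with compact inverse, and
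$\|e^{tA}\|\le e^{-\omega t}$ for some $\omega>0$.
\item[${\bf (H_1)}$] $B:H\to H$ is measurable. (A field defined on a measurable
subset of $H$ is extended by zero.)
\item[${\bf (H_2)}$] $Q$ is bounded, and there is an orthonormal basis $(e_k)$
with $Ae_k=-\lambda_ke_k$ and $Qe_k=q_ke_k$, $q_k\ge0$. For some
$\nu\in(0,\frac12)$ the function $r^{-2\nu}\|\sqrt Qe^{rA}\|_{HS}^2$ is locally
integrable on $[0,\infty)$.
\item[${\bf (H_3)}$] $X$ is a mild solution of \eqref{sde},
\begin{equation}\label{mild}
X(t)=e^{tA}X(0)+\int_0^te^{(t-r)A}B(X(r))\,dr+W_A(t),
\end{equation}
where $W_A(t):=\int_0^te^{(t-r)A}\sqrt Q\,dW_r$, and the law $\mu$ of $X(t)$ does
not depend on $t$.
\end{enumerate}
As usual, the notion of a mild solution includes that $B(X(\cdot))$ is almost
surely integrable in $H$ on bounded time intervals. The two remaining hypotheses
are stated where they are used. They involve exponents $\gamma_1,\gamma_2\ge0$,
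which we do not need to be ordered.

\medskip\noindent
We write $\|x\|_\theta=\|(-A)^\theta x\|$ for the norm of
$V_\theta=D((-A)^\theta)$, with $\|x\|_\theta=\infty$ outside $V_\theta$. Since
$\lambda_k\ge\omega$,
\begin{equation}\label{embed}
\|x\|_\theta\le\omega^{\theta-\theta'}\|x\|_{\theta'}\qquad
\text{for }\theta\le\theta'.
\end{equation}
The letter $C$ denotes deterministic constants that may vary from line to line.

\section{Pathwise control of the restarted stochastic convolution}
\label{sec2}

\noindent
The hypothesis on the regularity of the noise is the following.
\begin{enumerate}
\item[${\bf (H_4)}$] There are $\delta\in(0,\frac12)$ and $\ve>0$ with
$\sum_k\lambda_k^{-2(\delta-\gamma_2-\ve)}q_k<\infty$.
\end{enumerate}
It enters only through a standard consequence.

\begin{lemma}\label{cont}
$W_A$ has a version with continuous paths in $V_{\gamma_2}$.
\end{lemma}

\begin{proof}
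Apply It\^o's isometry in each coordinate and use $1-e^{-u}\le u^{1-2\delta}$ to
get
\[
\E\|W_A(t+h)-W_A(t)\|_{\gamma_2}^2
\le\sum_k\lambda_k^{2\gamma_2}q_k\,\frac{1-e^{-\lambda_kh}}{\lambda_k}
\le Ch^{1-2\delta}.
\]
The increment is Gaussian, so its moment of order $2m$ is at most
$C_mh^{m(1-2\delta)}$. Kolmogorov's criterion applies once $m(1-2\delta)>1$.
\end{proof}

\noindent
Given $\eta>0$, put $\tau_0=0$ and define recursively
\begin{align*}
w_n(t)&:=W_A(t)-e^{(t-\tau_n)A}W_A(\tau_n),\qquad t\ge\tau_n,\\
\tau_{n+1}&:=\inf\{t\ge\tau_n:\|w_n(t)\|_{\gamma_2}\ge\eta\}\wedge(\tau_n+1).
\end{align*}
Each $w_n$ is continuous and starts from zero. Hence the $\tau_n$ are strictly
increasing stopping times, and
\begin{equation}\label{small}
\|w_n(t)\|_{\gamma_2}\le\eta\qquad\text{for }t\in I_n:=[\tau_n,\tau_{n+1}].
\end{equation}
Let $N:=\inf\{n:\tau_n\ge1\}$, so that $N\ge1$ and $I_0,\dots,I_{N-1}$ cover
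$[0,1]$.

\begin{proposition}\label{count}
$\E e^{aN}<\infty$ for every $a>0$.
\end{proposition}

\begin{proof}
The process $w_n(\tau_n+\cdot)$ is the stochastic convolution driven by
$W_{\tau_n+\cdot}-W_{\tau_n}$. By the strong Markov property, the latter is a
cylindrical Wiener process independent of the past up to $\tau_n$. The increments
$\tau_{n+1}-\tau_n$ are therefore independent copies of $\tau_1$, and for $b>0$
\[
\P(N>n)=\P(\tau_n<1)\le e^b\,\E e^{-b\tau_n}=e^b\big(\E e^{-b\tau_1}\big)^n.
\]
Since $\tau_1>0$, we can choose $b$ so large that $\E e^{-b\tau_1}<e^{-a}$.
\end{proof}

\section{A priori estimates for the invariant measure}
\label{sec3}

\noindent
We now add the Lyapunov condition of \cite{ES}.
\begin{enumerate}
\item[${\bf (H_5)}$] There are $\alpha,\beta,\gamma,\kappa>0$ and $s\ge2$ such
that, for $y\in D(A)$ and $w\in V_{\gamma_2}$,
\[
\la Ay+B(y+w),y\ra\le-\alpha\|y\|_{\gamma_1}^2
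+\beta\|w\|_{\gamma_2}^s\|y\|_{\gamma_1}^2+\gamma\|w\|_{\gamma_2}^s+\kappa .
\]
\end{enumerate}
Fix the threshold in Section \ref{sec2} by $\beta\eta^s=\alpha/2$, and put
$\sigma_0:=\gamma_1\wedge\gamma_2$. The right-hand side of \eqref{mild} is a
continuous version of $X$. By Fubini's theorem, passing to this version changes
$B(X(\cdot))$ only on a null set of times, almost surely. We may thus assume that
\eqref{mild} holds for all $t$ simultaneously.

\medskip\noindent
The first lemma is the chain rule that allows ${\bf (H_5)}$ to be applied along a
mild solution. It is taken for granted in \cite{ES}, and we prove it for
completeness.

\begin{lemma}\label{chain}
Let $x\in H$, $f\in L^1(0,T;H)$ and
$y(t)=e^{tA}x+\int_0^te^{(t-r)A}f(r)\,dr$. Then $\|y\|^2$ is absolutely
continuous on $[0,T]$, and for almost every $t$ we have $y(t)\in D(A)$ and
$\frac12\frac d{dt}\|y\|^2=\la Ay+f,y\ra$.
\end{lemma}

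\begin{proof}
In the basis $(e_k)$ we have $\frac12(y_k^2)'=-\lambda_ky_k^2+f_ky_k$, and
$\sum_k|f_ky_k|\le\|f\|\|y\|$ is integrable. Integrating and summing over $k$
gives
\[
\|y(t)\|^2+2\int_0^t\|y\|_{1/2}^2\,dr=\|x\|^2+2\int_0^t\la f,y\ra\,dr .
\]
It remains to show that $y(t)\in D(A)$ almost everywhere, and for this we may
take $x=0$. Extend $f$ by zero and let
$g_k(r)=\lambda_ke^{-\lambda_kr}1_{\{r>0\}}$. This density is a mixture of uniform
densities on intervals $(0,h)$, so
$(g_k*\|f\|)(t)\le m(t):=\sup_{h>0}\frac1h\int_{t-h}^t\|f\|\,dr$. By the
Cauchy--Schwarz inequality, with $0/0=0$,
\[
\sum_k\lambda_k^2y_k^2=\sum_k(g_k*f_k)^2\le m\sum_kg_k*\frac{f_k^2}{\|f\|}.
\]
The function $m$ is finite at the Lebesgue points of $\|f\|$. The last sum has
integral $\int_0^T\|f\|\,dr$ over $\R$, so it too is finite almost everywhere.
\end{proof}

\begin{lemma}\label{path}
There are constants $c,C>0$ such that, almost surely,
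\begin{align}
\|X(t)\|&\le e^{-ct}\|X(0)\|+CN,\qquad 0\le t\le1,\label{P1}\\
\int_0^1\|X(t)\|_{\sigma_0}^2\,dt&\le C\big(\|X(0)\|+N\big)^3.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
On $I_n$ write $X=Y_n+w_n$. By \eqref{mild},
\[
Y_n(t)=e^{(t-\tau_n)A}X(\tau_n)
+\int_{\tau_n}^te^{(t-r)A}B\big(Y_n(r)+w_n(r)\big)\,dr .
\]
Lemma \ref{chain}, ${\bf (H_5)}$ and \eqref{small} give, almost everywhere on
$I_n$,
\begin{equation}\label{energy}
\frac d{dt}\|Y_n\|^2+\alpha\|Y_n\|_{\gamma_1}^2\le K:=2(\gamma\eta^s+\kappa).
\end{equation}
Put $2c=\alpha\omega^{2\gamma_1}$. By \eqref{embed} and Gronwall's lemma,
$\|Y_n(t)\|^2\le e^{-2c(t-\tau_n)}\|X(\tau_n)\|^2+K/(2c)$. Hence, with
$C_0=\sqrt{K/(2c)}+\omega^{-\gamma_2}\eta$,
\[
\|X(t)\|\le e^{-c(t-\tau_n)}\|X(\tau_n)\|+C_0,\qquad t\in I_n .
\]
Iterating, we find $\|X(t)\|\le e^{-ct}\|X(0)\|+(n+1)C_0$ on $I_n$, which proves
\eqref{P1}.

Now let $n<N$, so that $\tau_n<1$. Integrating \eqref{energy} over $I_n$, whose
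length is at most one, and using \eqref{P1} at $t=\tau_n$, we obtain
\begin{align*}
\int_{I_n}\|X\|_{\sigma_0}^2\,dt
&\le C\int_{I_n}\big(\|Y_n\|_{\gamma_1}^2+\eta^2\big)\,dt\\
&\le C\big(\|X(\tau_n)\|^2+1\big)\le C\big(\|X(0)\|+N\big)^2 .
\end{align*}
The sum of these $N$ inequalities gives \eqref{P2}.
\end{proof}

\noindent
We cannot simply take expectations in \eqref{P1}, because no moment of $\mu$ is
yet known to be finite. Probabilities, however, can always be subtracted.

\begin{proposition}\label{expo}
$\int e^{a\|x\|}\,\mu(dx)<\infty$ for every $a>0$.
\end{proposition}

\begin{proof}
With the constants of \eqref{P1}, let $U=\|X(0)\|$, $\rho=e^{-c/2}$ and
$\xi=CN/(1-\rho)$. Then
\[
\|X(1)\|\le\rho\cdot\rho U+(1-\rho)\,\xi\le\max(\rho U,\xi).
\]
Since $\|X(1)\|$ has the same law as $U$, it follows that
\[
\P(\rho U\le r<U)=\P(U>r)-\P(\rho U>r)\le\P(\xi>r),\qquad r>0 .
\]
Multiply by $ae^{ar}$ and integrate over $r>0$. By Tonelli's theorem and
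Proposition \ref{count},
\[
\E\big(e^{aU}-e^{a\rho U}\big)\le\E e^{a\xi}<\infty .
\]
This proves the claim, since $e^{au}\le2(e^{au}-e^{a\rho u})$ for all large $u$.
\end{proof}

\noindent
We arrive at the main result.

\begin{theorem}\label{main}
Let $\gamma_1,\gamma_2\ge0$ and assume ${\bf (H_0)}$--${\bf (H_5)}$. Then for
every $a>0$:
\begin{enumerate}
\item[(i)] $\int e^{a\|x\|}\,\mu(dx)<\infty$;
\item[(ii)] $\int\|x\|_\sigma^2\,e^{a\|x\|}\,\mu(dx)<\infty$ for all
$\sigma\le\gamma_1\wedge\gamma_2$.
\end{enumerate}
In particular, if $\gamma_1\le\gamma_2$, both estimates in \eqref{goal} hold for
all $p\ge0$ and all $\sigma\le\gamma_1$.
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{expo}. By Propositions \ref{count} and \ref{expo} and
the Cauchy--Schwarz inequality, $S:=\|X(0)\|+N$ has all exponential moments. Each
$X(t)$ has law $\mu$, so Lemma \ref{path} gives
\[
\int\|x\|_{\sigma_0}^2e^{a\|x\|}\,\mu(dx)
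=\E\int_0^1\|X(t)\|_{\sigma_0}^2e^{a\|X(t)\|}\,dt
\le C\,\E\big(S^3e^{aCS}\big)<\infty .
\]
Together with \eqref{embed}, this proves (ii). The last assertion follows from
$u^{2p}\le C_pe^u$ for $u\ge0$.
\end{proof}

\section{Application to the stochastic Burgers equation}

\noindent
Let $H=L^2(0,1)$, let $A=\partial_x^2$ with Dirichlet boundary conditions, and
consider
\begin{equation}\label{burgers}
dX=\big(AX+\partial_x(X^2)\big)\,dt+(-A)^{-\gamma_0}dW_t,
\qquad 0\le\gamma_0<\tfrac14 .
\end{equation}
Let $X$ be a stationary mild solution with continuous paths in $H$, and let $\mu$
be its law. The drift $\partial_x(X^2)$ is only a distribution, so we check that
the proof of Theorem \ref{main} still applies.

\medskip\noindent
Take $\gamma_1=\frac12$ and $\frac18\le\gamma_2<\frac14+\gamma_0$. Since
$\lambda_k=\pi^2k^2$ and $q_k=\lambda_k^{-2\gamma_0}$, hypothesis ${\bf (H_4)}$
holds with $\delta$ close to $\frac12$ and $\ve$ small. For $y\in V_{1/2}$ we have
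$\int_0^1y^2\partial_xy\,dx=0$ and $\|y\|_\infty\le\|y\|_{1/2}$. Thus, in the
duality between $V_{-1/2}$ and $V_{1/2}$,
\begin{align*}
\la Ay+\partial_x(y+w)^2,y\ra
&=-\|y\|_{1/2}^2-\int_0^1(2yw+w^2)\,\partial_xy\,dx\\
&\le-\tfrac12\|y\|_{1/2}^2+4\|w\|^2\|y\|_{1/2}^2+\|w\|_{L^4}^4 .
\end{align*}
As $4\|w\|^2\le\frac14+16\|w\|^4$ and $V_{1/8}\hookrightarrow L^4$, the inequality
in ${\bf (H_5)}$ holds for all $y\in V_{1/2}$ and $w\in V_{\gamma_2}$, with
$\alpha=\frac14$ and $s=4$.

\medskip\noindent
It remains to replace Lemma \ref{chain}. The bound
$|\la\partial_xg,e_k\ra|\le Ck\|g\|_{L^1}$ gives
$\|e^{tA}\partial_xg\|_{1/8}\le Ct^{-7/8}\|g\|_{L^1}$, and we also have
$\|e^{tA}x\|_{1/8}\le Ct^{-1/8}\|x\|$. Hence \eqref{mild} and Lemma \ref{cont}
show that, almost surely, $X\in L^4(0,T;V_{1/8})$, so that
$f:=\partial_x(X^2)\in L^2(0,T;V_{-1/2})$. For such $f$, the first step in the
proof of Lemma \ref{chain} goes through with the estimate
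$2|f_ky_k|\le\lambda_ky_k^2+f_k^2/\lambda_k$. It yields $y(t)\in V_{1/2}$ almost
everywhere, together with the chain rule in the above duality. So \eqref{energy}
holds, and the rest of Section \ref{sec3} is unchanged.

\begin{cor}
The law $\mu$ of any stationary mild solution of \eqref{burgers} with continuous
paths in $H$ satisfies
\[
\int\big(1+\|x\|_\sigma^2\big)e^{a\|x\|}\,\mu(dx)<\infty
\qquad\text{for all }a>0\text{ and }\sigma<\tfrac14+\gamma_0 .
\]
\end{cor}

\end{document}
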